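# Local perturbations of Walsh's spider: a convergence criterion, sharp rates, and all possible limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We perturb Walsh's Brownian motion in a shrinking neighbourhood of the vertex by any number of soft membranes, or more generally by any change of scale and speed. We give an explicit necessary and sufficient condition for the semigroups to converge. The convergence is then uniform on the whole time axis, unless the limit is stopped Brownian motion. We prove total variation bounds with an absolute constant and determine the exact order of the resolvent error. Finally, we determine all limits in law, including those for which the semigroups do not converge. Every such limit can be produced by membranes alone.

## 1. Introduction

Let $S$ be the star graph made of $k\ge2$ copies of $[0,\infty]$ glued at $o$. Write $|x|$ for the distance to $o$, and give $C(S)$ the supremum norm. The points at infinity are traps and play no role.

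Let $\mathcal P$ be the simplex of nonzero nonnegative vectors $\mathbf w=[w_1:\dots:w_k:w_0]$, taken up to a positive factor. The *Walsh semigroup* $Q^{\mathbf w}_t$ is generated by $\frac12f''$ with the vertex condition
$$\sum_{i=1}^k w_if_i'(0)=\tfrac{w_0}2f''(o).$$
The point $\mathbf w_*=[0:\dots:0:1]$ gives Brownian motion stopped at $o$. A *soft membrane* of permeability $p\in(0,1)$ at a point $a$ of an edge is the condition $(1-p)f'(a-)=pf'(a+)$.

### 1.1. Known results

Bobrowski, Pilipenko and Ratajczyk [BPR, Theorem 3.1] put one membrane on each edge, at a distance proportional to $\varepsilon$. In four asymptotic regimes of the permeabilities they prove strong convergence to a Walsh semigroup, locally uniformly in time and without a rate. Bobrowski and Pilipenko [BP] prove a similar result for concentrating drifts bounded in $L^1$, extending a theorem of Portenko.

Koralov and Tao [KT] characterize, in terms of scale and speed, weak convergence of diffusions on a star to a given diffusion on it. They require every point to be accessible from every other in the limit. This excludes limits with some $w_i=0$, and they give no rate.

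Some other limits are known:

- Li and Sun [LS] obtain reflecting, snapping-out and Walsh limits for a thin barrier that is the same on all rays and leaves the speed measure unchanged.
- Pilipenko and Vilmart [PV] treat $k=2$, with reflected, skew, sticky, skew-sticky and snapping-out limits. I know this work only through its citation in [BPR].
- On the line, Ogura [O] studies limits in which scale and speed converge to discontinuous functions.
- Gawędzki and Horvai [GH, Appendix B] observe that a hidden interval can survive in the limit and make it non-Markovian.

For $L^2$ norm-resolvent convergence on graphs with shrinking edges, see [BLS].

### 1.2. Setting

A *local perturbation* consists of the following data:

- a *core* $K\subset S$, the union of intervals $[0,a_i]$ of the edges, with endpoints $e_i$ and radius $\varepsilon=\max a_i$, where $a_i>0$;
- finite measures $s$ (scale) and $m$ (speed) of full support on $K$, with $s$ atomless;
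- numbers $W_i>0$. Beyond $e_i$ we put $ds=dx/W_i$ and $dm=2W_i\,dx$.

The operator $G=\frac d{dm}\frac d{ds}$, with vertex condition
$$\sum_i\frac{df_i}{ds}(0+)=\beta\, Gf(o),\qquad \beta=m\{o\},$$
generates a conservative Feller diffusion $X$ ([FW]; see also [KT, §2]). Denote its semigroup by $P_t$ and its resolvent by $R_\lambda$. Outside $K$ it is Brownian motion.

The main example is $ds=dx/\omega$ and $dm=2\omega\,dx+\beta\delta_o$, for a positive *weight* $\omega$ equal to $\alpha_i$ at the start of edge $i$. A jump of $\omega$ by the factor $p/(1-p)$ is a soft membrane. A factor $\exp(2\int_0^x b)$ is a drift $b$. We impose no bounds that are uniform along a sequence of perturbations.

Put $M=m(K)$ and $W=\sum W_i$, and call $[W_1:\dots:W_k:M]$ the *effective parameter*. Throughout, $\kappa=\sqrt{2\lambda}$. Let $d(x,y)=s([x,y])$. For $z\in K$ define
$$\mu_\lambda=\lambda\, m|_K+\kappa\sum_iW_i\delta_{e_i},\qquad \rho_z=\sum_iW_i\,d(z,e_i),\qquad T_z=\int_Kd(z,y)\,m(dy),$$
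$$\eta_z(\lambda)=\int d(z,y)\,\mu_\lambda(dy)=\kappa\rho_z+\lambda T_z .$$
Finally, set
$$\gamma_j(\lambda)=\inf_{r\ge0}\Big(r+\frac1{\mu_\lambda\{y:d(e_j,y)\le r\}}\Big),\qquad
\Delta(\lambda)=\sum_j\kappa W_j\gamma_j(\lambda)\min\big(1,\eta_{e_j}(\lambda)\big).$$

### 1.3. Results

**Theorem 1 (criterion).** Consider local perturbations with radii $\varepsilon_n\to0$ and effective parameters $\mathbf w_n$. The following are equivalent.

1. $P^n_tf$ converges in $C(S)$ for all $f\in C(S)$ and $t\ge0$.
2. $\Delta_n(\frac12)\to0$, and $\mathbf w_n$ converges to some $\mathbf w\in\mathcal P$.

The limit is then $Q^{\mathbf w}_tf$, locally uniformly in $t$.

If $\mathbf w\ne\mathbf w_*$, the condition $\Delta_n(\frac12)\to0$ can be replaced by $\min_z(\rho^n_z+T^n_z)\to0$, and
$$\sup_{t\ge0}\|P^n_tf-Q^{\mathbf w}_tf\|\to0\qquad\text{for all }f\in C(S).$$
If $\mathbf w=\mathbf w_*$, this uniform statement is false.

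Let $\pi:S\to S$ collapse the core: $\pi x=(x-a_i)^+$ on edge $i$. Put $\Pi g=g\circ\pi$. The operator norm in (b) below is the total variation norm of the difference between the laws of $\pi X_t$ and of the Walsh process, maximized over starting points.

**Theorem 2 (rates).** There is an absolute constant $C_0$, independent even of $k$, with the following property. Take any local perturbation and any $z\in K$. Let $Q_t$ and $R^Q_\lambda$ be the Walsh semigroup and resolvent with the effective parameter. Then:

(a) For all $\lambda>0$,
$$\frac{\Delta(\lambda)}{4k(k+1)^2}\le\lambda\|R_\lambda\Pi-\Pi R^Q_\lambda\|\le2\Delta(\lambda).$$

(b) For all $t>0$,
$$\|P_t\Pi-\Pi Q_t\|\le C_0\Big(\frac{\rho_z}{\sqrt t}+\frac{T_z}t\Big).$$

(c) For Lipschitz $f\in C(S)$,
$$\sup_{t\ge0}\|P_tf-Q_tf\|\le C_0\big(\varepsilon+\rho_z+\sqrt{T_z}\big)\operatorname{Lip}f.$$

(d) The leading term in (b) is optimal for every perturbation:
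$$\limsup_{t\to\infty}\sqrt t\,\|P_t\Pi-\Pi Q_t\|\ge c(k)\min_z\rho_z,$$
where $c(k)>0$ depends only on $k$.

To describe all limits in law, let $\zeta$ be an independent exponential time of rate $\lambda$. Put
$$u_j(x)=\mathbb P_x(X_\zeta\text{ lies on edge }j\text{ beyond }e_j),\qquad \Phi_{ij}(\lambda)=u_j(e_i).$$

We need three classical notions.

- A *string* is an interval $[0,r]$, $0\le r<\infty$, with a finite measure $\mathfrak m$. Its transfer matrix $\begin{pmatrix}A&B\\C&D\end{pmatrix}(\lambda)$ maps $(u(0),J(0-))$ to $(u(r),J(r+))$ for solutions of $du=J\,d\xi$, $dJ=\lambda u\,d\mathfrak m$. We write $F=A+\kappa B$ and $H=C+\kappa D$.
- $\mathcal S$ is the class of Stieltjes functions $h_0+\int_{[0,\infty)}\frac{\nu(dx)}{\lambda+x}$, where $h_0\ge0$, $\nu\ge0$, and the integral is finite for $\lambda>0$.
- $\mathcal L$ is the class of entire functions $e^{\tau\lambda}\prod_q(1+\lambda/\lambda_q)$, where $\tau\ge0$, $\lambda_q>0$ and $\sum1/\lambda_q<\infty$. The product may be finite or empty.

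Call $(\Lambda,h,\ell)\in\mathcal L\times\mathcal S\times\mathcal S$ *admissible* if $\ell\not\equiv0$ and $\Lambda h$, $\Lambda\ell$, $\Lambda h\ell$ extend to entire functions. An *edge law* is a quadruple of functions of $\lambda>0$ of one of the following types.

| Type | Data | $\sigma$ | $\phi$ | $\chi$ | $y$ |
|---|---|---|---|---|---|
| I (two-way) | a string | $\kappa B/F$ | $1/F$ | $\kappa/F$ | $H/F$ |
| II (inward) | admissible $(\Lambda,h,\ell)$ | $\dfrac{\kappa h}{1+\kappa h}$ | $\dfrac1{\Lambda\,(1+\kappa h)}$ | $0$ | $\lambda\ell$ |
| III (outward) | admissible $(\Lambda,h,\ell)$ | $\dfrac\kappa{\kappa+\lambda h}$ | $0$ | $\dfrac\kappa{\Lambda\,\ell\,(\kappa+\lambda h)}$ | $1/\ell$ |
| IV (closed) | $h\in\mathcal S\cup\{\infty\}$, $\ell\in\mathcal S\setminus\{0\}$ | $\dfrac{\kappa h}{1+\kappa h}$ | $0$ | $0$ | $\lambda\ell$ |

For $h=\infty$ we read $\sigma=1$.

**Theorem 3 (all limits).** Consider local perturbations with $\varepsilon_n\to0$.

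(a) The processes $X^n$ converge in law in $C([0,\infty),S)$, for every starting point $x\ne o$, if and only if $\Phi^n(\lambda)$ converges for every $\lambda>0$. The limit laws and the limit matrix determine each other.

(b) Such convergence always holds along a subsequence. Every limit matrix has the form
$$\Phi_{ij}=\delta_{ij}\sigma_i+\phi_i\,\frac{c_j\chi_j}{\lambda c_0+\sum_{l=1}^kc_ly_l},\tag{1}$$
with edge laws $(\sigma_i,\phi_i,\chi_i,y_i)$ and $[c_1:\dots:c_k:c_0]\in\mathcal P$.

(c) Every matrix (1) occurs. It can be obtained from any fixed non-sticky Walsh process with positive weights $\alpha_i$, using finitely many soft membranes for each $n$.

For example, type II with $h=0$ and $\Lambda=e^{\tau\lambda}$ delays a particle arriving along that edge by the deterministic time $\tau$. Type IV with $y=\lambda^\gamma$, $0<\gamma<1$, makes the vertex fractionally sticky.

For the model of [BPR] we get a complete answer in closed form.

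**Corollary 4.** Perturb the Walsh process $[\alpha_1:\dots:\alpha_k:\beta]$, where $\alpha_i\ge0$ and $\sum\alpha_i=1$, by one membrane of permeability $p_i$ at distance $a_i$ on each edge. All parameters may depend on $n$, with $a_i\to0$. Put
$$\theta_i=\frac{a_ip_i}{1-p_i+a_ip_i},\qquad c_i=\frac{\alpha_ip_i}{1-p_i+a_ip_i},\qquad M=\beta+2\sum_i\alpha_ia_i,\qquad b_i=\frac{c_i}{M/2+\sum_lc_l}.$$

(a) The semigroups converge strongly if and only if $[c_1:\dots:c_k:M]$ converges to some $\mathbf w$ and $\theta_i(1-b_i)\to0$ for every $i$. The limit is $Q^{\mathbf w}$, and the convergence is uniform in $t\ge0$ if $\mathbf w\ne\mathbf w_*$.

(b) The possible limit matrices are exactly
$$\Phi_{ij}=\frac{\theta_i\kappa\delta_{ij}+(1-\theta_i)V_j}{n_i},\qquad V_j=\frac{c_j\kappa/n_j}{\lambda M+\sum_lc_l\kappa/n_l},\qquad n_i=1-\theta_i+\theta_i\kappa,\tag{2}$$
where now $\theta\in[0,1]^k$ and $[c_1:\dots:c_k:M]\in\mathcal P$ are arbitrary.

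**What is new.** All four regimes of [BPR] have $\theta_i\to0$ and $c_i\sim\alpha_ip_i/(1-p_i)$, so they are special cases of Corollary 4(a). When $w_1,\dots,w_k>0$, the qualitative part of Theorem 1 overlaps with [KT]. To my knowledge, the following are new:

- the criterion for degenerate limits, with no assumption on the limit;
- the exact condition for uniformity in time;
- the estimates of Theorem 2;
- the classification in Theorem 3.

Uniformity in time was obtained in [BPR] for $k=2$, $\beta=0$, $\alpha_1=\alpha_2$ and equal distances, in their first regime.

Below, $\lesssim$ means inequality up to an absolute constant.

## 2. Reduction to the core

Let $\mathcal H$ be the space of continuous functions on $K$ that are absolutely continuous with respect to $s$, with $dv/ds\in L^2(s)$. Define the bilinear forms
$$\mathcal E(u,v)=\int_K\frac{du}{ds}\frac{dv}{ds}\,ds,\qquad \mathfrak a_\lambda(u,v)=\mathcal E(u,v)+\int uv\,d\mu_\lambda,$$
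and write $\mathcal E(v)=\mathcal E(v,\bar v)$. By Cauchy–Schwarz,
$$|v(x)-v(y)|^2\le d(x,y)\,\mathcal E(v).\tag{3}$$

All our semigroups preserve constants, so it suffices to consider $g\in C(S)$ with $g(o)=0$. Put
$$\hat g_j=\kappa\int_0^\infty e^{-\kappa r}g_j(r)\,dr,\qquad u=\lambda R_\lambda\Pi g.$$
Let $R^0_\lambda$ be the resolvent of Brownian motion killed at $o$. Beyond $e_j$ we have $u(x)=\lambda R^0_\lambda g(\pi x)+u(e_j)e^{-\kappa|\pi x|}$. Hence
$$u'(e_j+)=\kappa\big(\hat g_j-u(e_j)\big).\tag{4}$$
On $K$ we have $Gu=\lambda u$. Integration by parts shows that $u|_K$ is the unique solution of
$$\mathfrak a_\lambda(u,v)=\kappa\sum_jW_j\hat g_jv(e_j),\qquad v\in\mathcal H.\tag{5}$$
Letting $g$ increase to the indicator of the open edge $j$ gives $\mathfrak a_\lambda(u_j,v)=\kappa W_jv(e_j)$. Therefore, with $x'$ the point of $K$ nearest to $x$,
$$\lambda R_\lambda\Pi g(x)=\lambda R^0_\lambda g(\pi x)+e^{-\kappa|\pi x|}\sum_ju_j(x')\hat g_j.\tag{6}$$
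In the same way, the Walsh resolvent is
$$\lambda R^{\mathbf w}_\lambda g(x)=\lambda R^0_\lambda g(x)+e^{-\kappa|x|}\sum_jU_j\hat g_j,\qquad U_j=\frac{\kappa w_j}{\lambda w_0+\kappa\sum_{l\ge1}w_l}.\tag{7}$$
For the effective parameter, $U_j=\kappa W_j/\mu_\lambda(K)$. Taking $v=1$ in the equation for $u_j$ shows that *$U_j$ is the $\mu_\lambda$-mean of $u_j$*.

Let $\tau_z$ be the hitting time of $z\in K$, and put $\psi_z(x)=\mathbb E_xe^{-\lambda\tau_z}$. Part (ii) of the next lemma is a version for trees of the classical resistance–volume estimate for strings; compare [KW].

**Lemma 5.** For $\lambda>0$:

(i) $\dfrac{\min(1,\eta_z)}{k+1}\le\max_K(1-\psi_z)\le\min(1,\eta_z)$.

(ii) $\dfrac{\kappa W_j\gamma_j}{2(k+1)}\le u_j(e_j)\le\kappa W_j\gamma_j$.

(iii) $\dfrac{\Delta}{2(k+1)^2}\le\sum_j\operatorname{osc}_Ku_j\le\Delta$.

*Proof.* (i) The function $\psi_z$ is bounded and solves $G\psi=\lambda\psi$ off $z$. As in (5), $\mathfrak a_\lambda(\psi_z,v)=0$ whenever $v(z)=0$. Choosing $v_x(y)=s([z,x]\cap[z,y])$ gives
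$$1-\psi_z(x)=\int v_x\psi_z\,d\mu_\lambda.$$
Since $v_x\le d(z,\cdot)$ and $0\le\psi_z\le1$, the upper bound follows.

The paths $[z,e_i]$ cover $K$, so $\sum_iv_{e_i}\ge d(z,\cdot)$. Thus $\delta=\max_K(1-\psi_z)$ satisfies $k\delta\ge(1-\delta)\eta_z$. This gives $\delta\ge\eta_z/(k+\eta_z)$, and the lower bound follows.

(ii) By the Riesz representation theorem,
$$\frac{u_j(e_j)}{\kappa W_j}=\sup_{v\ne0}\frac{v(e_j)^2}{\mathfrak a_\lambda(v,v)}.$$
Let $K_r=\{y\in K:d(e_j,y)\le r\}$. Some $y\in K_r$ satisfies $v(y)^2\le\int v^2d\mu_\lambda/\mu_\lambda(K_r)$. By (3) and Cauchy–Schwarz,
$$v(e_j)^2\le\big(r+1/\mu_\lambda(K_r)\big)\,\mathfrak a_\lambda(v,v).$$
This is the upper bound.

For the lower bound take $r=\gamma_j/2$ and $v=(1-d(e_j,\cdot)/r)^+$. The definition of $\gamma_j$ gives $\mu_\lambda(K_r)\le1/r$. Also $s(K_r)\le kr$. Hence $\mathfrak a_\lambda(v,v)\le(k+1)/r$.

(iii) By the strong Markov property, $u_j=u_j(e_j)\psi_{e_j}$ on $K$. Multiply (i) and (ii), and sum over $j$. ∎

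## 3. Proof of Theorem 2

### Parts (a) and (d)

Since $|u_j-U_j|\le\operatorname{osc}_Ku_j$ on $K$, the upper bound in (a) follows from Lemma 5(iii) and from (6), (7) applied to $g-g(o)$.

For the lower bound, let $g$ increase to the indicator of the open edge $j$. The function $\Pi R^Q_\lambda g$ is constant on $K$, so
$$\lambda\|R_\lambda\Pi-\Pi R^Q_\lambda\|\ge\tfrac12\operatorname{osc}_Ku_j .$$
Average over $j$ and use Lemma 5(iii).

Next, $\gamma_j\ge1/\mu_\lambda(K)$. Therefore $\Delta(\lambda)\ge(1+o(1))\kappa\min_z\rho_z$ as $\lambda\to0$. If the upper limit in (d) is $L<\infty$, taking Laplace transforms gives
$$\lambda\|R_\lambda\Pi-\Pi R^Q_\lambda\|\le(L+o(1))\,\Gamma(\tfrac12)\sqrt\lambda.$$
So (d) follows from (a).

### Parts (b) and (c)

We estimate the resolvent for complex $\lambda$ at the single point $z$, and then reach other starting points through hitting times. Let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$, and write $\tilde p(\lambda)=\lambda\int_0^\infty e^{-\lambda t}p(t)\,dt$. We use the following standard inversion bound.

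**Lemma 6.** Let $p$ be bounded and continuous. Suppose $\tilde p$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and satisfies $|\tilde p|\le L_1|\lambda|^{q_1}+L_2|\lambda|^{q_2}$ on $\Sigma$, where $|q_1|,|q_2|\le1$. Then
$$|p(t)|+t|p'(t)|\lesssim L_1t^{-q_1}+L_2t^{-q_2}.$$

*Proof.* Apply the Bromwich formula to the second primitive of $p$, deform the contour, and differentiate twice. This gives $p(t)=\frac1{2\pi i}\int e^{\lambda t}\tilde p(\lambda)\frac{d\lambda}\lambda$ along the boundary of $\Sigma\cap\{|\lambda|\ge r\}$, for any $r>0$. Estimate this integral and its derivative with $r=1/t$. ∎

Fix $\vartheta\in\{0,1\}$ and $g\in C(S)$ with $g(o)=0$ and $|g(y)|\le|y|^\vartheta$. Put $\bar\eta=\min(1,\eta_z(1/t))$. We shall prove
$$\|P_t\Pi g-\Pi Q_tg\|\lesssim t^{\vartheta/2}\,\bar\eta.\tag{8}$$

**Step 1: the resolvent at $z$.** Let $\lambda\notin(-\infty,0]$. The arguments of $1$, $\kappa$ and $\lambda$ lie within $|\arg\lambda|/2<\pi/2$ of $\arg\kappa$. So $\mathfrak a_\lambda$ is coercive after a rotation. By Lax–Milgram, (5) has a unique solution $u$, holomorphic in $\lambda$. On $\Sigma$ we have
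$$|\mathfrak a_\lambda(v,\bar v)|\gtrsim\mathcal E(v),\qquad|\mu_\lambda(K)|\gtrsim\mu_{|\lambda|}(K),\qquad|\hat g_j|\lesssim|\kappa|^{-\vartheta}.$$

Put $U=\sum U_j\hat g_j$, so that $|U|\lesssim|\kappa|^{-\vartheta}$, and let $v=u-U$. Then $\mathfrak a_\lambda(v,\varphi)=\int\varphi\,d\nu$ for $\varphi\in\mathcal H$, where
$$\nu=\kappa\sum_jW_j\hat g_j\delta_{e_j}-U\mu_\lambda,\qquad\nu(K)=0,\qquad|\nu|\lesssim|\kappa|^{-\vartheta}\mu_{|\lambda|}.$$
Let $I=\int d(z,y)^{1/2}\mu_{|\lambda|}(dy)$. Taking $\varphi=\bar v$ and using (3),
$$\mathcal E(v)\lesssim\Big|\int\big(\bar v-\bar v(z)\big)\,d\nu\Big|\lesssim|\kappa|^{-\vartheta}I\,\mathcal E(v)^{1/2}.$$
Taking $\varphi=1$ gives $\int v\,d\mu_\lambda=0$. Hence
$$|v(z)|\,|\mu_\lambda(K)|=\Big|\int\big(v(z)-v\big)\,d\mu_\lambda\Big|\le I\,\mathcal E(v)^{1/2}\lesssim|\kappa|^{-\vartheta}I^2.$$
Since $I^2\le\mu_{|\lambda|}(K)\,\eta_z(|\lambda|)$, we obtain
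$$|u(z)-U|\lesssim|\kappa|^{-\vartheta}\eta_z(|\lambda|)\qquad(\lambda\in\Sigma).\tag{9}$$

**Step 2: two moment bounds.** For $y\in K$,
$$\mathbb E_y|\pi X_t|\lesssim\sqrt t,\qquad\mathbb E_y\big[|\pi X_t|;\,t<\tau_z\big]\lesssim\sqrt t\,\bar\eta.\tag{10}$$
Indeed, both left sides are nondecreasing in $t$. This follows from the Markov property, because outside $K$ the process $|\pi X|$, stopped on reaching $K$, is a martingale. A nonnegative nondecreasing function satisfies $p(t)\le e\,\tilde p(1/t)$.

By (6) and monotone convergence, the transform of the first function is $\kappa^{-1}\sum_ju_j(y)\le\kappa^{-1}$. By the strong Markov property, the transform of the second is
$$\kappa^{-1}\sum_j\big(u_j(y)-\psi_z(y)u_j(z)\big)=\kappa^{-1}\mathbb P_y(X_\zeta\notin K,\ \zeta<\tau_z)\le\kappa^{-1}(1-\psi_z(y)).$$
Lemma 5(i) now gives (10).

**Step 3: an arbitrary starting point $x$.** Let $\tau_1$ be the hitting time of $K$, and let $\tau_2=\tau_z-\tau_1$. These times are independent, and $\mathbb Ee^{-\lambda\tau_1}=e^{-\kappa|\pi x|}$. By Lemma 5(i),
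$$\mathbb E\min(1,\tau_2/t)\le2\big(1-\mathbb Ee^{-\tau_2/t}\big)\le2\bar\eta.\tag{11}$$
Set
$$p(t)=\mathbb E[P_{t-\tau_1}\Pi g(z);\tau_1\le t],\qquad q(t)=\mathbb E[Q_{t-\tau_1}g(o);\tau_1\le t].$$
Then $\tilde p=e^{-\kappa|\pi x|}u(z)$ and $\tilde q=e^{-\kappa|\pi x|}U$. Lemma 6, (9) and (10) give
$$|p(t)|+|q(t)|+t|q'(t)|\lesssim t^{\vartheta/2},\qquad \sup_{t/2\le r\le t}|p(r)-q(r)|\lesssim t^{\vartheta/2}\bar\eta.\tag{12}$$

The paths with $\tau_1>t$ contribute equally to $P_t\Pi g(x)$ and to $Q_tg(\pi x)$. The difference of these two numbers is therefore
$$\Big(\mathbb E[p(t-\tau_2);\tau_2\le t]-q(t)\Big)+\mathbb E_x\big[\Pi g(X_t);\,\tau_1\le t<\tau_1+\tau_2\big].$$
In the first term, separate the events $\tau_2\le t/2$ and $\tau_2>t/2$. By (12) and (11), its absolute value is
$$\lesssim t^{\vartheta/2}\big(\bar\eta+\mathbb E\min(1,\tau_2/t)\big)\lesssim t^{\vartheta/2}\bar\eta .$$

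For $\vartheta=1$, the second term is $\lesssim\sqrt t\,\bar\eta$ in absolute value, by the second bound in (10) and monotonicity. For $\vartheta=0$, it is bounded by $\mathbb P(t-\tau_2<\tau_1\le t)$. Either $\tau_1=0$, or $\tau_1$ is a Brownian hitting time, whose density at $r$ is at most $1/r$. In both cases this probability is $\lesssim\mathbb E\min(1,\tau_2/t)\lesssim\bar\eta$. This proves (8).

**Step 4: conclusion.** Part (b) is (8) with $\vartheta=0$.

For (c), assume $f(o)=0$ and $\operatorname{Lip}f\le1$. By (8) with $\vartheta=1$,
$$\|P_t\Pi f-\Pi Q_tf\|\lesssim\rho_z+\sqrt{T_z}.$$
The map $\pi$ moves points by at most $\varepsilon$, so it remains to show that $\operatorname{Lip}Q_tf\lesssim1$.

On each edge, the first term of (7) corresponds to the heat semigroup applied to the odd extension of $f_i$. This preserves the Lipschitz bound. The second term of (7) is $e^{-\kappa|x|}U$, whose Lipschitz constant in $x$ is at most $|\kappa U|\lesssim1$ on $\Sigma$. Applying Lemma 6 to its increments finishes the proof. ∎

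## 4. Proof of Theorem 1

Take $\lambda=\frac12$, so that $\kappa=1$. Note that $\|\Pi_ng-g\|\to0$ for every $g\in C(S)$. We first show that statement 1 is equivalent to
$$\sup_{K_n}|u^n_j-b_j|\to0\quad\text{for some constants }b_1,\dots,b_k.\tag{13}$$

Assume statement 1. By dominated convergence, $\lambda R^n_\lambda\Pi_ng$ converges uniformly to a continuous function. Take a nonzero $g\ge0$ supported in the open edge $j$. By (6), $\lambda R^n_\lambda\Pi_ng=\hat g_ju^n_j$ on $K_n$. Since $K_n$ shrinks to $o$, (13) follows.

Conversely, assume (13). Then $b_j\ge0$ and $\sum b_j\le1$. By (6) and (7), $R^n_{1/2}\to R^{\mathbf w}_{1/2}$ strongly, where
$$\mathbf w=\big[b_1:\dots:b_k:2(1-\textstyle\sum b_j)\big].$$
The Trotter–Kato theorem gives $P^n_tf\to Q^{\mathbf w}_tf$, locally uniformly in $t$.

The function $u^n_j$ has mean $W^n_j/(W^n+M^n/2)$. So Lemma 5(iii) shows that (13) is equivalent to statement 2, with the same $\mathbf w$.

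Now suppose $\mathbf w_n\to\mathbf w\ne\mathbf w_*$, and choose $j\ge1$ with $w_j>0$. Then $W^n_j\gamma^n_j\ge W^n_j/(W^n+M^n/2)$ is bounded away from zero. Thus $\Delta_n(\frac12)\to0$ forces $\rho^n_{e_j}+T^n_{e_j}\to0$. Conversely, if $\min_z(\rho^n_z+T^n_z)\to0$, then Theorem 2(b), dominated convergence and Theorem 2(a) give $\Delta_n(\frac12)\to0$.

Under these conditions, Theorem 2(c) and the density of Lipschitz functions give
$$\sup_{t\ge0}\|P^n_tf-Q^{\mathbf w_n}_tf\|\to0 .$$
Normalize $\mathbf w_n$ and $\mathbf w$ so that their first $k$ coordinates sum to $1$. Then $U_j=w_j/(1+\kappa w_0/2)$, and the denominator has modulus at least $1$ on $\Sigma$. By (7) and Lemma 6,
$$\|Q^{\mathbf w_n}_t-Q^{\mathbf w}_t\|\lesssim\sum_{j\ge1}|w^n_j-w_j|+\frac{|w^n_0-w_0|}{\sqrt t}.$$
This proves uniform convergence for $t\ge1$. The interval $[0,1]$ was covered above.

Finally, let $\mathbf w=\mathbf w_*$. Take $f$ equal to $0$ on $\{|x|\le1\}$ and to $1$ on $\{|x|\ge2\}$. Fix a large $n$ and let $\lambda\to0$. Then $\sum_jU_j\to1$ and $\operatorname{osc}_Ku_j\le\eta_{e_j}\to0$. So (6) gives $\lambda R^n_\lambda f(o)\to1$. Since $Q^{\mathbf w_*}_tf(o)=0$ for all $t$, the convergence is not uniform in time. ∎

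## 5. Proof of Theorem 3

### 5.1. Part (a)

Let $\delta>\varepsilon_n$. A path that moves a distance $6\delta$ must, after first entering $\{|y|\ge2\delta\}$, move a distance $\delta$ as a Brownian motion. Hence, with $Z$ a standard Brownian motion,
$$\sup_x\mathbb P_x\Big(\sup_{r\le t}\operatorname{dist}(X^n_r,x)\ge6\delta\Big)\le\mathbb P\Big(\sup_{r\le t}|Z_r|\ge\delta\Big)=o(t)\quad(t\to0).$$
By the Markov property and the standard criterion [B, §7], the laws of $X^n$ are tight. The same bound shows that the maps $t\mapsto P^n_tf$ are equicontinuous for each $f\in C(S)$.

Suppose $\Phi^n\to\Phi$. Let $S'$ be the union of the open edges $(0,\infty)$. Take $f\in C_c(S')$ and $x_n\to x\in S'$, with $x$ on edge $i$. By (6),
$$\lambda R^n_\lambda f(x_n)\to\lambda R^0_\lambda f(x)+e^{-\kappa|x|}\sum_j\Phi_{ij}\hat f_j.$$
By equicontinuity and uniqueness of Laplace transforms, $P^n_tf(x_n)$ converges to a limit that depends only on $t,f,x$ and $\Phi$. Thus $P^n_tf$ converges locally uniformly on $S'$.

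For $f_1,f_2\in C_c(S')$, it follows that $f_1P^n_tf_2$ converges uniformly to an element of $C_c(S')$. By induction and the Markov property, $\mathbb E_x\prod_lf_l(X^n_{t_l})$ converges whenever each $f_l$ is constant or belongs to $C_c(S')$. These products determine the finite-dimensional distributions. With tightness, this gives convergence in law to a limit determined by $\Phi$.

Conversely, convergence in law implies pointwise convergence of resolvents. By (6), $\Phi^n$ then converges, and its limit is determined by the limit laws.

### 5.2. Strings and an exact formula

A *chain* is a string whose measure consists of finitely many atoms. Its transfer matrix is a product of factors $\begin{pmatrix}1&r\\0&1\end{pmatrix}$ for lengths and $\begin{pmatrix}1&0\\\lambda \mathfrak m&1\end{pmatrix}$ for masses. We use the following classical facts.

**(S1)** We have $AD-BC=1$. The entries are entire with nonnegative Taylor coefficients, and
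$$A(0)=D(0)=1,\quad B(0)=r,\quad C(0)=0,\quad C'(0)=\mathfrak m[0,r].$$
They converge locally uniformly when the lengths converge and the measures converge weakly. These facts follow from the Picard series and the constancy of the Wronskian.

**(S2)** $A,D\in\mathcal L$, and $B/A$, $B/D$, $C/(\lambda A)$, $C/(\lambda D)$ belong to $\mathcal S$ [KK, KW].

**(S3)** Every rational $h\in\mathcal S$ with $h(0)<\infty$ equals $B/A$ for some chain. This is Stieltjes' continued fraction theorem; see [KK].

**(S4)** A sequence in $\mathcal S$, or in $\mathcal L$, that is bounded at one point $\lambda>0$ has a subsequence converging locally uniformly on $(0,\infty)$ to a member of the same class. For $\mathcal S$ see [SSV, Chapter 2]. For $\mathcal L$, the bounds $\Lambda(\lambda)\ge1+\Lambda'(0)\lambda$ on $(0,\infty)$ and $|\Lambda(\lambda)|\le e^{\Lambda'(0)|\lambda|}$ on $\mathbb C$ give normality. The class is closed by the Laguerre–Pólya theorem [L, Chapter VIII].

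From $AD-BC=1$ we get
$$\frac HF=\frac CA+\frac\kappa{AF},\qquad\frac FH=\frac BD+\frac1{DH}.\tag{14}$$

Regard $(o,e_i]$ as a string read inward from $e_i$, with coordinate $W_i\,d(e_i,\cdot)$ and measure $m/W_i$. For $u=\lambda R_\lambda\Pi g$, (4) gives the initial value $J=\kappa(u(e_i)-\hat g_i)$. Applying the transfer matrix yields
$$u(e_i)=\frac{u(o)+\kappa B_i\hat g_i}{F_i},\qquad J_i(o)=\frac{H_iu(o)-\kappa\hat g_i}{F_i}.$$
The vertex condition reads $-\sum W_iJ_i(o)=\lambda\beta u(o)$. Therefore
$$u_j(o)=\frac{\kappa W_j/F_j}{\lambda\beta+\sum_lW_lH_l/F_l},\qquad\Phi_{ij}=\frac{\kappa B_i\delta_{ij}+u_j(o)}{F_i}.\tag{15}$$
For any constants $N_i>0$, this has the form (1), with $c_0=\beta$, $c_i=W_iN_i$ and
$$(\sigma,\phi,\chi,y)=\Big(\frac{\kappa B}F,\ \frac1F,\ \frac\kappa{NF},\ \frac H{NF}\Big).\tag{16}$$

### 5.3. Part (b)

On each edge choose $N=H(\frac12)/F(\frac12)$, so that $y(\frac12)=1$. We pass to subsequences freely and mostly omit the index $n$. We may assume that $[c_1:\dots:c_k:c_0]$ converges.

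It suffices to show that (16) converges to an edge law, up to a common positive constant factor in $\chi$ and $y$. Such a factor can be absorbed in $c_i$. Every edge law has $y>0$, so we can then pass to the limit in (1).

Write $F=A(1+\kappa B/A)$ and $H=D(\kappa+C/D)$. By (S2) and (S4), we may assume that each of $F$ and $H$ either has a finite limit at every $\lambda>0$, or tends to infinity at every $\lambda>0$.

**Case 1: $F$ and $H$ have finite limits.** By (S1), the lengths and total masses are bounded. A subsequence of the strings converges, and we get type I.

**Case 2: $H\to\infty$.** Put $h_n=B/A$ and $\ell_n=C/(\lambda NA)$. By (14),
$$\lambda\ell_n=y\Big(1-\frac\kappa{AH}\Big).$$
Thus $\ell_n(\frac12)\to2$, and we may assume $\ell_n\to\ell\in\mathcal S\setminus\{0\}$. Then $y\to\lambda\ell$ and $\chi=\kappa y/H\to0$. We may also assume $h_n\to h\in\mathcal S\cup\{\infty\}$, so that $\sigma\to\kappa h/(1+\kappa h)$.

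If $F\to\infty$, we have type IV.

Otherwise $h\in\mathcal S$, $A\to\Lambda\in\mathcal L$ and $N\to\infty$, and we obtain the formulas of type II. To check admissibility, note that
$$Ah_n=B,\qquad A\ell_n=\frac C{\lambda N},\qquad Ah_n\ell_n=\frac{D-1}{\lambda N}+\frac{1-1/A}{\lambda N}.$$
The last summand tends to zero for $\lambda>0$. So $\Lambda h$, $\Lambda\ell$ and $\Lambda h\ell$ are finite pointwise limits on $(0,\infty)$ of entire functions with nonnegative coefficients. Such sequences are locally bounded on $\mathbb C$. By Vitali's theorem, the limits are entire.

**Case 3: $H$ has a finite limit and $F\to\infty$.** Now $N\to0$. Put $h_n=C/(\lambda D)$ and $\ell_n=NB/D$. By (14), $1/y=\ell_n+N/(DH)$. We may assume
$$D\to\Lambda\in\mathcal L,\qquad h_n\to h\in\mathcal S,\qquad\ell_n\to\ell\in\mathcal S\setminus\{0\},\qquad N\to0.\tag{17}$$
Then $y\to1/\ell$ and $H\to\Lambda\cdot(\kappa+\lambda h)$. The identities
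$$\chi=\kappa y/H,\qquad\phi=N\chi/\kappa,\qquad\sigma=\chi D\ell_n$$
give the formulas of type III. Admissibility follows as in Case 2, from
$$Dh_n=\frac C\lambda,\qquad D\ell_n=NB,\qquad Dh_n\ell_n=\frac{N(A-1)}\lambda+\frac{N(1-1/D)}\lambda .$$
This proves (b).

### 5.4. Part (c)

All limits in this subsection are locally uniform on $(0,\infty)$, so successive approximations can be combined by a diagonal argument. We first show that every edge law is a limit of quadruples (16) of chains, with suitable $N$.

**Type I.** Discretize the measure of the string and take $N=1$.

**Type II.** Let $(\Lambda,h,\ell)$ be admissible. Then $h$ and $\ell$ are meromorphic Stieltjes functions. Their poles are simple and lie among the zeros of $\Lambda$. A common pole is a multiple zero of $\Lambda$. Listing the zeros $-\lambda_q$ with multiplicity, we can therefore write
$$h=h_0+\sum_{q\ge1}\frac{h_q}{\lambda+\lambda_q},\qquad\ell=\ell_0+\sum_{q\ge1}\frac{\ell_q}{\lambda+\lambda_q},$$
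with nonnegative coefficients and $h_q\ell_q=0$ for $q\ge1$.

Truncate the sums and the product, replace $e^{\tau\lambda}$ by $(1+\tau\lambda/n)^n$, and move the zeros slightly. This reduces the problem to a polynomial $\Lambda$ with simple zeros.

Put $\Gamma_q=1/(\lambda_q\Lambda'(-\lambda_q)^2)$. For $N>0$ define
$$h_q^N=\begin{cases}h_q&\text{if }h_q>0,\\ \Gamma_q/(N\ell_q)&\text{if }\ell_q>0,\\ N^{-1/2}&\text{otherwise.}\end{cases}$$
By (S3), there is a chain with $B/A=h_0+\sum h^N_q/(\lambda+\lambda_q)$. The polynomials $A$ and $B$ are coprime and $A(0)=1$, so $A=\Lambda$.

The atom at the final end of the chain does not affect $A$ or $B$. Without it, $C/A$ is bounded as $\lambda\to\infty$. Set this atom equal to $N\ell_0$. Then $C/(\lambda A)\to N\ell_0$ at infinity.

At a zero of $A$ we have $BC=-1$. Hence $C/(\lambda A)$ has residue $\Gamma_q/h^N_q$ at $-\lambda_q$, and it has no other poles. Consequently, as $N\to\infty$,
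$$\frac BA\to h,\qquad\frac C{\lambda NA}=\ell_0+\sum_q\frac{\Gamma_q}{Nh^N_q(\lambda+\lambda_q)}\to\ell .$$
By (14), the quadruple (16) converges to the required law.

**Type III.** Interchange lengths and masses in the chains just constructed. This conjugates the transfer matrix by $\begin{pmatrix}0&1\\\lambda&0\end{pmatrix}$ and turns it into $\begin{pmatrix}D&C/\lambda\\\lambda B&A\end{pmatrix}$. With normalizing constant $1/N$, the new chains satisfy (17). The computation after (17) gives the required limit.

**Type IV.** By discretizing the representing measures, we may assume that $h$ and $\ell$ are rational and finite at $0$. The case $h=\infty$ is approximated by large constants. Let $\Lambda$ be $e^{\tau\lambda}$ times the product of the two denominators, normalized so that $\Lambda(0)=1$. The triple $(\Lambda,h,\ell)$ is admissible. As $\tau\to\infty$, its type II law tends to the required type IV law.

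**Realization by membranes.** It remains to approximate a matrix (1) built from $k$ chains through (16). By density we may assume that all of $c_0,\dots,c_k$ are positive. Normalize $\sum\alpha_i=1$ and put $W_i=c_i/N_i$.

Going inward along edge $i$, replace each element of the chain by an interval of Euclidean length $\delta$ with constant weight:

- for a length $r>0$, use the weight $W_i\delta/r$;
- for a mass $\mathfrak m>0$, use the weight $W_i\mathfrak m/(2\delta)$.

Finish with the interval $[0,\delta]$ of weight $\alpha_ic_0/(2\delta)$, and take $\beta=0$. The weight is piecewise constant and is proportional to $\alpha_i$ at $o$. So this is the prescribed Walsh process with finitely many membranes.

As $\delta\to0$, the core shrinks to $o$. The string on edge $i$ converges to the given chain with an extra mass $\alpha_ic_0/W_i$ at its final end. This mass leaves $B_i$ and $F_i$ unchanged and adds $\lambda\alpha_ic_0$ to $W_iH_i/F_i$. Thus (15) converges to (1). ∎

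## 6. Proof of Corollary 4

Put $r_i=a_ip_i/(1-p_i)$. Then
$$W_i=\frac{\alpha_ir_i}{a_i},\qquad\theta_i=\frac{r_i}{1+r_i},\qquad c_i=\frac{W_i}{1+r_i}.$$
Solving $\frac12u''=\lambda u$ on $[0,a_i]$ gives
$$\kappa B_i=\frac{r_i}{a_i}\sinh\kappa a_i,\qquad F_i=\cosh\kappa a_i+\kappa B_i,\qquad W_iH_i=\kappa(\alpha_i\sinh\kappa a_i+W_i\cosh\kappa a_i).$$

If some $\alpha_i$ vanish, the process is still a Feller diffusion (see [BPR]). Formulas (6) and (15) remain valid, because they can be read off from the equations on the edges and the vertex condition. So do the criterion (13) and Theorem 3(a).

Fix $\lambda$. Write $\simeq$ for equality up to a factor $1+O(\varepsilon^2)$, uniformly in all other parameters. Then $B_i\simeq r_i$, $F_i\simeq1+\kappa r_i$, and
$$\frac{W_iH_i}{F_i}\simeq\frac{2\lambda\alpha_ia_i+\kappa W_i}{1+\kappa r_i}\simeq2\lambda\alpha_ia_i+\frac{\kappa W_i}{1+\kappa r_i}.$$
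The last step holds because the two expressions differ by $2\lambda a_i^2\,\kappa W_i/(1+\kappa r_i)$. Since $1+\kappa r_i=(1+r_i)n_i$, formula (15) gives $u_j(o)\simeq V_j$, and it gives (2) with $\simeq$ in place of equality.

**(b)** The right side of (2) is continuous on the compact set $[0,1]^k\times\mathcal P$. Hence every limit has the stated form. To obtain an interior point $(\theta,[c_1^0:\dots:c_k^0:M^0])$, fix $\alpha_i>0$ and take $a_i=\delta\alpha_i\theta_i/c^0_i$ and $\beta=M^0/\delta$. Choose $p_i$ to give the prescribed $\theta_i$, and let $\delta\to0$. Boundary points follow by a diagonal argument.

**(a)** At $\lambda=\frac12$ we have
$$u_j(o)=b_j+O(\varepsilon^2),\qquad u_j(e_i)-u_j(o)=\theta_i(\delta_{ij}-b_j)+O(\varepsilon^2).$$
On each $[0,a_i]$, the function $u_j$ is within $\varepsilon^2$ of its linear interpolant. Also $b_j\le1-b_i$ for $j\ne i$. So (13) is equivalent to the stated conditions, and it identifies the limit.

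If all $\alpha_i>0$, uniformity in time follows from Theorem 1. In general, suppose it fails for some $f$ along times $t_n$. By (6), (15) and Trotter–Kato, $u_j$ and $P_tf$ depend continuously on $\alpha$. Perturb $\alpha$ to a positive probability vector so slightly that $u_j^n$ and $P^n_{t_n}f$ change by at most $1/n$. The new sequence still satisfies (13) and still fails to converge uniformly in time. This contradicts Theorem 1. ∎

**Remarks.**

1. In this model, $\rho_o=\sum r_i$ and $T_o=\sum a_i^2$. These do not depend on $\alpha$, so Theorem 2(b),(c) extend by continuity to vanishing $\alpha_i$. For Lipschitz $f$, the distance to the effective Walsh semigroup is therefore $O(\varepsilon)$ in regimes (a)–(c) of [BPR], uniformly in $t\ge0$. In their regime (d) it is $O(\varepsilon/s(\varepsilon))$, where $s(\varepsilon)$ is their rate function.

2. Strong convergence does not require $\theta_i\to0$. Fix $\alpha$ and $\beta$ with $\alpha_1>0$. Take $a_i=\varepsilon$, $1-p_1=\varepsilon^2$, and $p_i=\frac12$ for $i>1$. Then $\theta_1\to1$ and $b_1\to1$, so the semigroups converge to $Q^{[1:0:\dots:0]}$.

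3. The matrices (2) correspond to the boundary conditions
$$\theta_if_i'(0+)=(1-\theta_i)\big(f_i(0+)-f(o)\big),\qquad\sum_ic_i\big(f_i'(0+)+f_i(0+)-f(o)\big)=M\,Gf(o).$$
Each edge is attached ($\theta_i=0$), snapping out ($0<\theta_i<1$) or reflecting ($\theta_i=1$). The centre may hold the particle.

## References

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BLS] G. Berkolaiko, Y. Latushkin, S. Sukhtaiev, *Limits of quantum graph operators with shrinking edges*, arXiv:1806.00561.

[BP] A. Bobrowski, A. Pilipenko, *On Portenko's approximation of skew Brownian motion*, arXiv:2601.20440.

[BPR] A. Bobrowski, A. Pilipenko, E. Ratajczyk, *Perturbing Walsh's spider process by infinitesimal drifts*, arXiv preprint, October 2026.

[FW] M. Freidlin, A. Wentzell, *Diffusion processes on graphs and the averaging principle*, Ann. Probab. 21 (1993).

[GH] K. Gawędzki, P. Horvai, *Sticky behavior of fluid particles in the compressible Kraichnan model*, arXiv:nlin/0309027.

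[KK] I. S. Kac, M. G. Krein, *On the spectral functions of the string*, Amer. Math. Soc. Transl. (2) 103 (1974).

[KT] L. Koralov, X. Tao, *A criterion for convergence of diffusion processes on graphs*, arXiv:2609.22520.

[KW] S. Kotani, S. Watanabe, *Krein's spectral theory of strings and generalized diffusion processes*, Lecture Notes in Math. 923, Springer, 1982.

[L] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1964.

[LS] L. Li, W. Sun, *Snapping out Walsh's Brownian motion and related stiff problem*, arXiv:1805.08158.

[O] Y. Ogura, *One-dimensional bi-generalized diffusion processes*, J. Math. Soc. Japan 41 (1989).

[PV] A. Pilipenko, G. Vilmart, *Limit theorems for one-dimensional diffusions: reflected, skew, sticky, skew-sticky, and snapping-out limits*, 2026, as cited in [BPR].

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.
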